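\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\sm}{\smallsetminus}

\title{Local Knots, Finite Covers, and Smooth versus Topological Almost Concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two knots in a closed oriented $3$-manifold $Y$ are almost concordant if they become concordant in $Y\times I$ after a local knot is tied in one of them. Nagel, Orson, Park, and Powell showed that the smooth and topological versions of this relation differ. They posed the problem of finding infinitely many smooth classes within a given topological class of homotopically essential knots.

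We solve this problem for all knots in all closed oriented $3$-manifolds. The topological concordance class of $K\subset Y$ meets infinitely many smooth almost concordance classes, unless $Y=S^3$ or $K$ has a dual sphere, in which case it meets only one. We also show that every $Y\neq S^3$ contains topologically slice knots of arbitrarily large PL slice genus in $Y\times I$. Both proofs use an infection that preserves Heegaard Floer correction terms but ties in local knots in a finite cover.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y$ be a closed, connected, oriented $3$-manifold. Two oriented knots in $Y$ are \emph{smoothly concordant} if they cobound a smoothly embedded annulus in $Y\times I$, and \emph{topologically concordant} if they cobound a locally flat one. A knot $R\subset S^3$ can be placed in a ball in $Y$, where it is called a \emph{local knot}. Following Celoria~\cite{Cel}, we say that $K,K'\subset Y$ are \emph{smoothly almost concordant} if
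\[
K\# R \text{ is smoothly concordant to } K' \text{ for some knot } R\subset S^3 .
\]
By a theorem of Rolfsen~\cite{Rol}, this means that $K$ and $K'$ cobound a piecewise linear annulus, not necessarily locally flat. \emph{Topological almost concordance} is defined in the same way from topological concordance.

There are two situations in which these relations carry no information. All knots in $S^3$ are smoothly almost concordant. Next, say that $K$ \emph{has a dual sphere} if some knot freely homotopic to $K$ meets an embedded $2$-sphere transversely in one point. Then all knots freely homotopic to $K$ are smoothly concordant, by the concordance light bulb theorem~\cite{FNOP,Yil,DNPR}.

\subsection*{Smooth classes within a topological class}
The topological almost concordance classes within a free homotopy class have been studied in~\cite{FNOP,NOPP,Ste}. We are concerned with the next layer, the smooth classes within a single topological class. The usual examples, obtained by tying in topologically slice knots from $S^3$, are of no use here, because almost concordance discards them by definition.

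Answering a question from~\cite{FNOP}, Nagel, Orson, Park, and Powell showed that the two categories nevertheless differ. In each $Y\ne S^3$ they found an infinite family of null-homotopic knots that are topologically concordant and pairwise not smoothly almost concordant~\cite[Theorem~A]{NOPP}. For essential homotopy classes they treated lens spaces, where they found two such knots in each class~\cite[Theorem~B]{NOPP}. Their introduction ends with the challenge of finding, for a $3$-manifold $Y$ and an essential free homotopy class, infinitely many smooth almost concordance classes within a given topological almost concordance class.

We show that this can be done in every case that is not ruled out above, and even within a given topological concordance class.

\begin{thm}\label{thm:main}
Let $K$ be a knot in a closed, connected, oriented $3$-manifold $Y$. There are infinitely many knots that are topologically concordant to $K$ and pairwise not smoothly almost concordant if and only if $Y\ne S^3$ and $K$ has no dual sphere.
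\end{thm}

\subsection*{PL slice genus}
For a null-homologous knot $K\subset Y$, the \emph{PL slice genus} is
\[
g^{PL}_{Y\times I}(K):=\min_F g(F),
\]
where $F$ ranges over compact, connected, oriented PL surfaces in $Y\times I$, not necessarily locally flat, with boundary $K\times\{1\}$. It vanishes identically for $Y=S^3$.

Knots that bound no PL disk in a contractible $4$-manifold, or in any homology ball, were found by Akbulut~\cite{Akb} and Levine~\cite{Lev16}. Hom, Stoffregen, and Zhou~\cite{HSZ} obtained unbounded PL genus in homology balls, with the boundary varying. For a fixed $3$-manifold, Hedden and Raoux~\cite{HR} showed that $g^{PL}_{Y\times I}$ is unbounded for a family of manifolds obtained by $(-1)$-surgery on $L$-space knots; see also~\cite{Cel} for lens spaces. Their bound is a difference of two $\tau$-invariants, so it gives nothing when $\widehat{HF}(Y)$ has rank one. We prove that $S^3$ is the only $3$-manifold with bounded PL slice genus, even among topologically slice knots.

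\begin{thm}\label{thm:PL}
Let $K$ be a null-homologous knot in a closed, connected, oriented $3$-manifold $Y\neq S^3$. There are knots $K_n\subset Y$, all topologically concordant to $K$, such that
\[
\lim_{n\to\infty}g^{PL}_{Y\times I}(K_n)=\infty .
\]
\end{thm}

\subsection*{Infections that preserve correction terms}
Our starting point is the work of Park, Wu, and Yang~\cite{PWY} on the slice genus of local knots. They use the K\"unneth formula to show that a local knot has the same $\nu^+$-invariant in every rational homology sphere as in $S^3$. More generally, they show that the subadditivity of $\nu^+$ becomes additivity when one summand is \emph{locally trivial}, a condition detected by the vanishing of a $V$-invariant for both the knot and its mirror.

We need the first statement in arbitrary $3$-manifolds, and an analogue of the second with infection in place of connected sum. Let $J$ be the untwisted positive Whitehead double of the right-handed trefoil. For a framed link $\eta$ in a $3$-manifold $M$, let $M(\eta)$ be the result of replacing a neighborhood of each component by the exterior of $J$. Let $D$ denote the twisted correction term of Behrens and Golla~\cite{BG}, normalized as in Section~\ref{sec:prelim}.

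\begin{thm}\label{thm:invisible}
Let $M$ be a closed, connected, spin $3$-manifold, and let $\eta\subset M$ be a framed link. Let $\gamma\subset M\sm\eta$ be a link whose components bound disjoint genus one Seifert surfaces in $M$, which may meet $\eta$. If $\eta$ becomes a $0$-framed unlink after $(+2)$-surgery on every component of $\gamma$, then
\[
D(M(\eta))=D(M).
\]
\end{thm}

The point is that this hypothesis does not pass to covering spaces, since the Seifert surfaces need not lift. We construct infections that satisfy it downstairs and tie in local knots upstairs. A local knot tied downstairs has exactly $e$ times the effect on $D$ in an $e$-fold cover, so it cannot compensate for such an infection.

Several ingredients have precedents. Covering links were applied to almost concordance in~\cite{FNOP,NOPP}. Correction terms of branched covers were used as concordance invariants in~\cite{MO,Jab}, and our comparison of a manifold with its cover is modeled on signature defects. The control of satellites by definite cobordisms is in the spirit of Kim and Park~\cite{KP}, and the framing $+2$ is suggested by the formulas of Hedden~\cite{Hed} and Levine~\cite{Lev12} for $\tau$ of twisted doubles. To use the absence of a dual sphere, we adapt Whitehead's cut vertex argument~\cite{Whi}, in the form of the unfolding used by Wilton~\cite{Wil}.

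\subsection*{Organization}
Section~\ref{sec:prelim} recalls correction terms and infection. Section~\ref{sec:additivity} treats local knots and proves Theorem~\ref{thm:invisible}. The knots $K_n$ are constructed in Section~\ref{sec:knots}, and the invariant that distinguishes them in Section~\ref{sec:covers}. Theorems~\ref{thm:main} and~\ref{thm:PL} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} gives examples. Floer homology has coefficients in $\Z/2\Z$, and cobordisms are smooth unless we say otherwise.

\section{Preliminaries}\label{sec:prelim}

Unless specified otherwise, $3$-manifolds are closed, connected, and oriented. By geometrization, their fundamental groups are residually finite~\cite{Hem}, and only $S^3$ is simply connected. We write $\nu k$ for a tubular neighborhood of $k$. Framings of null-homologous knots are measured against the Seifert framing. A \emph{$0$-framed unlink} is a framed link whose components bound disjoint disks that induce the framings.

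\subsection{Twisted correction terms}
Let $\s$ be a torsion $\Spinc$ structure on a $3$-manifold $M$, and let $\underline d(M,\s)$ be the twisted correction term of~\cite{BG}. Put
\[
D(M,\s):=\underline d(M,\s)+\tfrac12 b_1(M).
\]
For rational homology spheres this is the correction term $d$ of~\cite{OSabs}. A spin structure determines a torsion $\Spinc$ structure. We omit the structure from the notation when it is understood.

\begin{thm}[{\cite[Proposition~3.7, Theorem~4.1, Corollary~4.2]{BG}}]\label{thm:BG}
The invariant $D$ is additive under connected sum and is preserved by $\Spinc$ rational homology cobordisms. If $(W,\s)$ is a negative semidefinite cobordism from $M_0$ to $M_1$ such that $\s$ is torsion on $\partial W$ and $H_1(M_0;\Q)\to H_1(W;\Q)$ is injective, then
\[
c_1(\s)^2+b_2^-(W)\le 4D(M_1,\s)-4D(M_0,\s).
\]
\end{thm}

We need one computation. Let $N$ be the boundary of the disk bundle with Euler number $-2$ over the torus, with the $\Spinc$ structure that extends over the disk bundle with $c_1=0$. It has standard $HF^\infty$, since $b_1(N)=2$. For Euler number $-m\le -2g$ over a surface of genus $g$, and $c_1$ evaluating to $2g-m$, the bottom-most correction term is $d_b=\frac14-\frac{g^2}{m}-\frac m4$ by~\cite[Lemma~9.17]{OSabs}. Thus $d_b(N)=-\frac34$. Since $\underline d\le d_b$~\cite[Proposition~3.8]{BG}, we have
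\begin{equation}\label{eq:N}
D(N)\le \tfrac14 .
\end{equation}

\subsection{$V_0$-invariants}\label{sec:V0}
Let $k\subset M$ be null-homologous. A torsion $\Spinc$ structure $\s$ extends over the trace of $(+1)$-surgery on $k$ so that $c_1$ evaluates to $1$ on a capped Seifert surface. The restriction to $M_{+1}(k)$ is torsion. It is the only $\Spinc$ structure that agrees with $\s$ on $M\sm\nu k$, because the dual knot is null-homologous. We call it $\s$ again.

If $\s$ comes from a spin structure on $M$, then it also comes from one on $M_{+1}(k)$. Indeed, change the spin structure on $M\sm\nu k$ by the class dual to a Seifert surface. The result extends over the surgery, and the $\Spinc$ structure is unchanged because this class is integral.

Define
\[
V_0(M,k):=\tfrac12\bigl(D(M,\s)-D(M_{+1}(k),\s)\bigr).
\]
The trace with reversed orientation is a negative semidefinite cobordism from $M_{+1}(k)$ to $M$ with $c_1^2+b_2^-=0$. Theorem~\ref{thm:BG} gives
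\begin{equation}\label{eq:plusone}
D(M_{+1}(k))\le D(M).
\end{equation}

For $R\subset S^3$ we recover the usual invariant $V_0(R)$. We will use the following facts:
\begin{align}
d(S^3_{1/m}(R))&=-2V_0(R)\quad\text{for } m\ge1, \label{eq:NW}\\
V_0(R\# R')&\le V_0(R)+V_0(R'), \label{eq:sub}\\
\tau(R)>0&\ \Longrightarrow\ V_0(R)\ge1\ \text{ and }\ \lim_{n\to\infty}V_0(nR)=\infty. \label{eq:growth}
\end{align}
Here $nR$ is the $n$-fold connected sum. The first is~\cite[Proposition~1.6]{NW}, and the second is in~\cite{BCG}; see also~\cite[Proposition~3.1]{PWY}. For the third, the degree zero generator of $H_*(CFK^\infty(R))$ has a representative in the region $\{i\le V_0(R),\ j\le V_0(R)\}$. By the description of $\Upsilon$ in~\cite{Liv}, this gives $-\Upsilon_R(t)\le 2V_0(R)$. Now $\Upsilon$ is additive, and $\Upsilon_R(t)=-t\,\tau(R)$ for small $t>0$~\cite{OSS}. For such a $t$ we get $2V_0(nR)\ge nt\,\tau(R)$ for all $n\geq 1$.

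\subsection{Infection}
The knot $J$ has Alexander polynomial one, so it is topologically slice~\cite{FQ}. It has $\tau(J)=1$~\cite{Hed}, and it is unknotted by changing one positive crossing. Let $E_J$ be its exterior.

Given a framed link $\eta\subset M$, form $M(\eta)$ by replacing each component of $\nu\eta$ with $E_J$. The meridian of $J$ is glued to the framing curve, and the Seifert longitude of $J$ to the meridian of the component. If $\eta$ is an unknot with framing $f$, then
\begin{equation}\label{eq:unknot}
M(\eta)=M\# S^3_{-1/f}(J).
\end{equation}

The crossing change shows that $E_J$ is obtained from a solid torus by $(+1)$-surgery on a null-homologous knot. So a torsion $\Spinc$ structure on $M$ determines one on $M(\eta)$, and~\eqref{eq:plusone} gives
\begin{equation}\label{eq:mono}
D(M(\eta))\le D(M)\qquad\text{for every framed link }\eta .
\end{equation}
A spin structure on $M$, restricted to $M\sm\nu\eta$, extends uniquely to $M(\eta)$. This agrees with the rule for $\Spinc$ structures by Section~\ref{sec:V0}, since the Seifert surfaces can be taken inside $\nu\eta$.

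Suppose that $\eta\subset Y$ is a $0$-framed unlink disjoint from a knot $K$. Then $Y(\eta)\cong Y$ by a diffeomorphism that is the identity outside balls around the spanning disks. It takes $K$ to a knot $K(\eta)\subset Y$, obtained by tying the strands through each disk into $J$ with framing zero. Parallel copies of a locally flat concordance from $J$ to the unknot show that \emph{$K(\eta)$ is topologically concordant to $K$}.

\section{Correction terms under local knotting and infection}\label{sec:additivity}

\subsection{Local knots}
The next lemma is the form in which we use the principle of~\cite{PWY}, that the Floer-theoretic genus bound of a local knot does not depend on the ambient manifold. For $M=S^3$, part~(2) goes back to Rasmussen~\cite{Ras}.

\begin{lem}\label{lem:local}
Let $M$ be a $3$-manifold with a torsion $\Spinc$ structure.
\begin{enumerate}
\item For a local knot $R$, we have $V_0(M,R)=V_0(R)$.
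\item There is a constant $C(g)$, depending only on $g$, such that
\[
|V_0(M,k_0)-V_0(M,k_1)|\le C(g)
\]
whenever the null-homologous knots $k_0,k_1$ cobound a connected oriented surface of genus at most $g$ in $M\times I$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $M_{+1}(R)=M\# S^3_{+1}(R)$ and the additivity of $D$.

For (2), stabilize the surface so that it has genus $g$. Let $W$ be the union of the reversed trace of $(+1)$-surgery on $k_0$, the product $M\times I$, and the trace of $(+1)$-surgery on $k_1$. Capped Seifert surfaces give
\[
H_2(W)=H_2(M)\oplus\Z h_0\oplus\Z h_1,\qquad h_0^2=-1,\quad h_1^2=1,\quad h_0\cdot h_1=0,
\]
with radical $H_2(M)$. Extend the $\Spinc$ structure so that $c_1(h_0)=c_1(h_1)=1$.

The given surface and the cores of the two handles form a closed surface $F$ whose class is $h_1-h_0$ modulo $H_2(M)$. It has square zero. Its orthogonal complement is spanned by $[F]$ and $H_2(M)$, and on this subspace both $c_1$ and the intersection form vanish.

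Remove from $W$ a neighborhood of $F$ and of an arc joining $F$ to $M_{+1}(k_1)$. We obtain a cobordism from $M_{+1}(k_0)$ to $M_{+1}(k_1)\#(F\times S^1)$ with zero intersection form and torsion $c_1$. The rational first homology of the incoming end injects into this cobordism, because it injects into $W$. By Theorem~\ref{thm:BG},
\[
D(M_{+1}(k_0))\le D(M_{+1}(k_1))+D(F\times S^1),
\]
where $F\times S^1$ has its unique torsion $\Spinc$ structure. Exchanging $k_0$ and $k_1$ proves (2) with $C(g)=\frac12D(F\times S^1)$.
\end{proof}

\subsection{Invariance under infection}
The trace of $(+2)$-surgery on a null-homologous knot has a unique spin structure extending a given one on $M$. We give the surgered manifold its restriction. The next lemma extends the fact that a genus one knot in $S^3$ has $V_1=0$. Its proof is the circle bundle argument of~\cite[Section~9]{OSabs}.

\begin{lem}\label{lem:plustwo}
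Let $\gamma$ be a null-homologous knot in a spin $3$-manifold $M$. Then
\[
D(M_{+2}(\gamma))+\tfrac14\le D(M),
\]
and equality holds if $\gamma$ has a Seifert surface of genus one.
\end{lem}

\begin{proof}
Let $W$ be the trace. Both ends induce isomorphisms on rational first homology. The inequality is Theorem~\ref{thm:BG} for $-W$, which has $c_1=0$ and $b_2^-=1$.

A genus one Seifert surface caps off to a torus $T\subset W$ of square $2$. Remove a neighborhood of $T$ and of an arc joining it to $M_{+2}(\gamma)$. This leaves a spin cobordism from $M$ to $M_{+2}(\gamma)\# N$, with the $\Spinc$ structure of~\eqref{eq:N} on $N$. Its intersection form is zero, since the orthogonal complement of $[T]$ is $H_2(M)$, and $H_1(M;\Q)$ still injects. Hence
\[
D(M)\le D(M_{+2}(\gamma))+D(N)\le D(M_{+2}(\gamma))+\tfrac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invisible}]
By~\eqref{eq:mono}, it is enough to show that $D(M(\eta))\ge D(M)$. Let $r$ be the number of components of $\gamma$. Their Seifert surfaces are disjoint, so we may apply Lemma~\ref{lem:plustwo} to one component at a time and obtain
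\[
D(M_{+2}(\gamma))+\tfrac r4=D(M).
\]

We may assume that the surfaces meet $\nu\eta$ in meridian disks. Replace these disks by parallel Seifert surfaces for $J$. This shows that the components of $\gamma$ bound disjoint Seifert surfaces in $M(\eta)$, with the same Seifert framings. The inequality of Lemma~\ref{lem:plustwo} gives
\[
D\bigl(M(\eta)_{+2}(\gamma)\bigr)+\tfrac r4\le D(M(\eta)).
\]

Finally, $M(\eta)_{+2}(\gamma)$ is obtained from $M_{+2}(\gamma)$ by infection along a $0$-framed unlink. The two are therefore diffeomorphic. The diffeomorphism is the identity outside some balls, so it respects the spin structures, which are determined by their restrictions to $M\sm\nu(\gamma\cup\eta)$. The two displayed formulas now give the result.
\end{proof}

\section{Construction of the knots}\label{sec:knots}

\subsection{A Whitehead curve and its lifts}
Let $H$ be a solid torus. Take an annulus in $H$ whose center circle is the core of $H$, with any framing, and call it the \emph{long annulus}. Plumb to it a small unknotted annulus with framing $-2$, that is, with two left-handed full twists. The boundary of the resulting genus one surface is a null-homotopic knot $\omega\subset H$. It is a Whitehead curve whose clasp has four positive crossings.

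Let $Z\cong D^2\times I$ be a cylinder enclosing the twisted band. Undoing the twists inside $Z$ turns $\omega$ into a knot $\omega_0$. This knot bounds a disk $\Delta\subset H$, obtained by compressing the small annulus.

\begin{lem}\label{lem:lift}
In a connected cover of $H$ of finite degree at least two, each lift of $\omega$ can be moved to a lift of $\omega_0$ by an isotopy supported in the preimage of $Z$. In particular, it is an unknot. The framing $f$ on $\omega$ lifts to the framing $f-4$.
\end{lem}

\begin{proof}
The knot $\omega$ meets $Z$ in two oppositely oriented strands, so the twisting takes the Seifert framing of $\omega_0$ to that of $\omega$. The Seifert framing of $\omega_0$ lifts to the Seifert framing, because $\Delta$ lifts.

Each of the two arcs of $\omega\sm Z$ runs once around $H$. Hence a lift of $\omega$ meets two distinct lifts of $Z$, each in one strand. Two left-handed full twists of a cylinder do not change the isotopy class of a single strand relative to its ends, and they change its framing by $-2$. The total change is $-4$.
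\end{proof}

\subsection{The infection curves}\label{sec:construction}
Let $K\subset Y$ be a knot, let $\ell$ be a loop in $Y\sm\nu K$, and let $n\ge1$. Choose disjoint solid tori $H_1,\dots,H_n\subset Y\sm\nu K$ whose cores are freely homotopic to $\ell$ in $Y\sm\nu K$. Let $\gamma_j\subset H_j$ be a copy of $\omega$. Choose disjoint arcs $\alpha_j$ from $\gamma_j$ to $\partial\nu K$. We require that $\alpha_j$ starts on the edge of the long annulus, runs straight out to $\partial H_j$ away from $Z$ and $\Delta$, and then stays outside all the $H_i$.

Push a finger of $\nu\gamma_j$ along $\alpha_j$ until it touches $\nu K$ in a small square. Take an annulus in $\partial\nu K$ around a meridian $\mu_j$ of $K$, and an annulus in $\partial\nu\gamma_j$ around a longitude of framing $+2$. Arrange that they cross the square in the two different directions, and that annuli with different indices are disjoint. Their union is a plumbed surface $T_j\subset Y\sm K$ of genus one. Set
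\[
\eta_j:=\partial T_j,\qquad \eta:=\eta_1\cup\dots\cup\eta_n,\qquad \gamma:=\gamma_1\cup\dots\cup\gamma_n,
\]
and frame $\eta_j$ by $T_j$. Both $\mu_j$ and $\gamma_j$ are null-homotopic in $Y$, so $T_j$ lifts to every cover of $Y$.

\begin{lem}\label{lem:eta}
The link $\eta$ has the following properties.
\begin{enumerate}
\item It is a $0$-framed unlink in $Y$.
\item It is a $0$-framed unlink in the result of $(+2)$-surgery on $\gamma\subset Y\sm K$.
\item Let $\widetilde Y\to Y$ be a finite regular cover to which $\ell$ does not lift as a loop. Let $L$ be the preimage of $K$, and fix a component $L_0$ of $L$. There are disjoint balls $B_1,\dots,B_n\subset\widetilde Y$ such that $B_j\cap L$ is an unknotted arc of $L_0$, and some lift $\widetilde\eta_j$ of $\eta_j$ is the curve $\omega$, with framing $0$, in the solid torus $B_j\sm\nu L$. Its long annulus has framing $0$ in $B_j$.
\end{enumerate}
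\end{lem}

\begin{proof}
For (1), compress each $T_j$ along the meridian disk of $\nu K$ bounded by $\mu_j$. For (2), compress it along a meridian disk of the surgery solid torus that replaces $\nu\gamma_j$.

For (3), choose a lift of $T_j$ containing a meridian of $L_0$, and let $\widetilde\gamma_j$ and $\widetilde\alpha_j$ be the corresponding lifts of $\gamma_j$ and $\alpha_j$. Every component of the preimage of $H_j$ covers $H_j$ with degree at least two. By Lemma~\ref{lem:lift}, $\widetilde\gamma_j$ bounds a disk in the preimage of $\Delta\cup Z$. This disk misses $L$ and the interior of $\widetilde\alpha_j$. The lifted annulus along $\widetilde\gamma_j$ has framing $2-4=-2$.

Let $B_j$ be a regular neighborhood of the union of this disk, the arc $\widetilde\alpha_j$, and the meridian disk of $L_0$. Inside this ball, the lift of $T_j$ is the plumbing of an untwisted annulus around the meridian with an unknotted annulus of framing $-2$. The meridian is a core of $B_j\sm\nu L$, so the boundary of the plumbing is $\omega$.
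\end{proof}

\begin{defn}
With these choices, put $K_n:=K(\eta)$.
\end{defn}

By Lemma~\ref{lem:eta}(1), $K_n$ is a knot in $Y$ that is topologically concordant to $K$.

\section{Branched covers and almost concordance}\label{sec:covers}

\subsection{Existence of branched covers}
This is the only place where we use the absence of a dual sphere. We also use that fundamental groups of compact $3$-manifolds are good in the sense of Serre~\cite{WZ,Ago,Cav}; see~\cite{AFW}. For such a group $\pi$ and a prime $q$, goodness implies that every class in $H^2(\pi;\F_q)$ restricts to zero on some subgroup of finite index.

\begin{prop}\label{prop:cover}
Suppose $K\subset Y$ has no dual sphere, and let $q$ be a prime. There are a finite regular cover $Y'\to Y$ and a homomorphism
\[
\varphi\colon H_1(Y'\sm L)\to\Z/q\Z,
\]
where $L$ is the preimage of $K$, such that $\varphi$ is nonzero on some meridian of $L$.
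\end{prop}

\begin{proof}
Use coefficients in $\F_q$. By duality there is an exact sequence
\begin{equation}\label{eq:exact}
H^1(Y'\sm L)\longrightarrow H_1(L)\longrightarrow H_1(Y'),
\end{equation}
whose first map records the values on the meridians. So we seek a nonzero cycle on $L$ that is null-homologous in $Y'$. Homotopies lift to covers, so we are free to change $K$ by a homotopy.

A \emph{sphere system} is a finite collection of disjoint embedded spheres that cuts $Y$ into \emph{pieces}, each of which is a closed irreducible $3$-manifold, possibly $S^3$, with some open balls removed. The prime decomposition provides one. Make $K$ transverse to it, with $m$ intersection points. Among all pairs of a sphere system and a knot homotopic to $K$ meeting it transversely in $m$ points, choose one for which the number of spheres that meet the knot is largest. This number is at most $m$. Call the knot $K$ again.

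For a piece $P$, let $\Gamma(P)$ be the graph whose vertices are the boundary spheres of $P$ that meet $K$ and whose edges are the arcs of $K\cap P$. Coning off the boundary spheres shows that a loop in $\Gamma(P)$ determines a conjugacy class in $\pi_1(P)$. We regard graphs as topological spaces, so deleting a vertex removes only that point.

\smallskip
\noindent\emph{Step 1. Let $v$ be a vertex, and let $C$ be a component of $\Gamma(P)\sm v$ that contains some, but not all, of the half-edges at $v$. Then some embedded cycle in $C\cup v$ is essential in $P$.}

Suppose not. Then every loop in $C\cup v$ is null-homotopic in $P$. On the sphere $v$, choose a disk $\Delta_0$ containing the points of $K$ that correspond to half-edges in $C$, and no other points of $K$. Choose a spanning tree of $C\cup v$ with at most one edge at $v$. Let $P_0$ be a thin regular neighborhood in $P$ of $\Delta_0$, the spheres that are vertices of $C$, and the arcs of the tree.

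Then $P_0$ is a ball with some open balls removed, and its frontier in $P$ is a disk $\Delta_1$ with boundary on $v$. The arcs of $K\cap P$ that are not in $C$ miss $P_0$. By our supposition, the arcs in $C$ can be homotoped into $P_0$ relative to their ends. After this homotopy we may assume that $K$ is embedded and misses $\Delta_1$.

Compress $v$ along $\Delta_1$. This cuts $P$ along $\Delta_1$ and adds a puncture on the other side of $v$, so the result is a sphere system. It meets $K$ in the same $m$ points, and both new spheres meet $K$. This contradicts maximality.

\smallskip
\noindent\emph{Step 2. Each piece has a finite regular cover $\widetilde P\to P$ such that no vertex of the induced cover $\widetilde\Gamma$ of $\Gamma(P)$ disconnects its component.}

By residual finiteness, choose $\widetilde P$ so that no embedded cycle of $\Gamma(P)$ that is essential in $P$ lifts to a loop. Call a vertex of $\widetilde\Gamma$ \emph{separating} if it disconnects its component, and suppose that one exists. Choose a separating vertex $u$ and a component $C'$ of $\widetilde\Gamma\sm u$ adjacent to $u$, so that $C'$ has as few edges as possible.

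There is no separating vertex $w$ in $C'$. Otherwise, a component of $\widetilde\Gamma\sm w$ that is adjacent to $w$ and misses $u$ would lie in $C'$ and have fewer edges. In particular, $C'$ contains no translate of $u$.

Let $h\ne1$ be a deck transformation. The connected set $C'\cup u$ misses $hu$. If it met $hC'$, it would therefore lie in $hC'$, and we would have $h^{-1}u\in C'$. So the translates of $C'\cup u$ are pairwise disjoint. It follows that $C'\cup u$ projects homeomorphically onto a set $C\cup v$ as in Step~1. All cycles in $C\cup v$ then lift to loops. This contradicts Step~1 and the choice of $\widetilde P$.

\smallskip
\noindent\emph{Step 3. In some finite cover $Y_0\to Y$, the preimage of $K$ carries a nonzero cycle whose intersection number with every lift of every sphere of the system is zero.}

If $m=0$, take $K$ itself. Assume $m>0$. Coorient each sphere $S$ of the system, and let $\mathcal E_S$ be the space of functions $K\cap S\to\F_q$ with sum zero. There is no dual sphere, so a sphere that meets $K$ does so at least twice. Hence some $\mathcal E_S$ is nonzero.

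Let $\mathcal Z_P$ be the finite vector space of $1$-cycles of the graph $\widetilde\Gamma$ associated with $P$. For each boundary sphere of $\widetilde P$ lying over $S$, local intersection numbers define a linear map $\mathcal Z_P\to\mathcal E_S$. This map is onto, since by Step~2 any two half-edges at a vertex are joined by a path that avoids the vertex.

Let $A$ be a common multiple of the numbers $a_P=|\mathcal Z_P|\deg(\widetilde P\to P)$. For each $P$ and each $z\in\mathcal Z_P$, take $A/a_P$ copies of $\widetilde P$ labeled by $z$. Over each side of each sphere $S$ there are now $A$ boundary spheres. Each inherits a label in $\mathcal E_S$, and by surjectivity each label occurs $A/|\mathcal E_S|$ times. Glue the spheres over the two sides of $S$ by a bijection that preserves labels.

We obtain an $A$-fold cover of $Y$. The labels $z$ fit together to form a nonzero cycle on the preimage of $K$ with the required intersection numbers. Let $Y_0$ be a component on which this cycle is nonzero.

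\smallskip
\noindent\emph{Step 4. Conclusion.}
Closed irreducible $3$-manifolds have trivial $\pi_2$. By the Mayer--Vietoris sequence, the second homology of the universal cover of $Y$ is thus generated by lifts of spheres of the system. The Poincar\'e dual $\xi\in H^2(Y_0)$ of our cycle therefore vanishes on $\pi_2(Y_0)$. By Hopf's exact sequence, $\xi$ comes from $H^2(\pi_1(Y_0))$.

By goodness, $\xi$ pulls back to zero in a finite cover $Y'$ of $Y_0$, which we may take to be regular over $Y$. The full preimage of our cycle is a nonzero element of $H_1(L)$. Its class in $Y'$ is dual to the pullback of $\xi$, so it is zero.
\end{proof}

\subsection{An invariant of smooth almost concordance}\label{sec:rho}
Fix an odd prime $q$, a spin structure on $Y$, and finite covers
\[
Y''\longrightarrow Y'\longrightarrow Y,\qquad e:=\deg(Y''\to Y').
\]
Let $k\subset Y$ be a knot with preimage $L\subset Y'$. Call $\varphi\colon H_1(Y'\sm L)\to\Z/q\Z$ \emph{admissible} if it is nonzero on some meridian. Such a $\varphi$ defines a connected $q$-fold cyclic cover $\Sigma'(k,\varphi)\to Y'$, branched over the components of $L$ whose meridians have nonzero image. Its pullback defines a connected branched cover $\Sigma''(k,\varphi)\to Y''$.

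The spin structure pulls back to the complement of the branch locus. It extends uniquely over that locus, because an odd-degree cover of the bounding spin circle is again bounding. The same rule applies to branched covers in dimension four. Using these spin structures, define
\[
\rho(k,\varphi):=D(\Sigma''(k,\varphi))-e\,D(\Sigma'(k,\varphi)),\qquad
\mathcal R(k):=\{\rho(k,\varphi)\mid \varphi\text{ admissible}\}.
\]

\begin{prop}\label{prop:rho}
The finite set $\mathcal R(k)\subset\Q$ depends only on the smooth almost concordance class of $k$.
\end{prop}

\begin{proof}
First tie a local knot $R$ in $k$. This does not change $H_1(Y'\sm L)$ or the classes of the meridians, so the admissible homomorphisms correspond. Let $b$ be the number of lifts to $Y'$ of the summing ball that meet the branch locus of $\varphi$. Then
\[
\Sigma'(k\# R,\varphi)=\Sigma'(k,\varphi)\,\#\, b\,\Sigma_q(R),\qquad
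\Sigma''(k\# R,\varphi)=\Sigma''(k,\varphi)\,\#\, eb\,\Sigma_q(R).
\]
Here $\Sigma_q(R)$ is the $q$-fold cyclic branched cover of $R$, and every copy has the spin structure induced from $S^3$. By additivity, the two contributions to $\rho$ cancel.

Next, a smooth concordance from $k_0$ to $k_1$ lifts to a link concordance in $Y'\times I$. Let $E$ be its exterior, with ends $E_0$ and $E_1$. By the Mayer--Vietoris sequence, $H_*(E,E_i;\Z)=0$. So an admissible $\varphi_0$ on $E_0$ extends uniquely over $E$ and restricts to an admissible $\varphi_1$ on $E_1$. This correspondence is a bijection.

The module $\F_q[\Z/q\Z]$ has a filtration whose quotients are trivial modules. Hence the $q$-fold covers satisfy $H_*(\widetilde E,\widetilde E_i;\F_q)=0$. Filling in the annuli gives a spin $\F_q$-homology cobordism, and so a rational homology cobordism, from $\Sigma'(k_0,\varphi_0)$ to $\Sigma'(k_1,\varphi_1)$. The same argument applies over $Y''$. Theorem~\ref{thm:BG} gives $\rho(k_0,\varphi_0)=\rho(k_1,\varphi_1)$.
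\end{proof}

\section{Almost concordance and PL slice genus}\label{sec:proofs}

We first prove the main theorem, which we restate.

\begin{thmA}
Let $K$ be a knot in a closed, connected, oriented $3$-manifold $Y$. There are infinitely many knots that are topologically concordant to $K$ and pairwise not smoothly almost concordant if and only if $Y\ne S^3$ and $K$ has no dual sphere.
\end{thmA}

\begin{proof}
In $S^3$, the knot $K\#(-K\# K')$ is smoothly concordant to $K'$. If $K$ has a dual sphere, the concordance light bulb theorem applies; we recall the reason. Let $K^*$ be a homotopic knot meeting a sphere $S$ once. Any knot in the homotopy class is joined to $K^*$ by a generically immersed annulus that is a product near $K^*$. Its double points can be removed by tubing into disjoint copies $S\times\{t\}$ near that end. This proves that the conditions are necessary.

Now suppose that $\pi=\pi_1(Y)$ is nontrivial and that $K$ has no dual sphere. We choose an odd prime $q$, a finite regular cover $Y'\to Y$, an admissible $\varphi$ for $K$, and a loop $\ell\subset Y\sm\nu K$ such that
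\begin{equation}\label{eq:ell}
\ell\text{ is essential in }Y,\text{ and every lift of }\ell\text{ to }\Sigma':=\Sigma'(K,\varphi)\text{ is a loop.}
\end{equation}

If $\pi$ is infinite, take $q=3$, and take $Y'$ and $\varphi$ from Proposition~\ref{prop:cover}. The classes all of whose lifts to $\Sigma'$ are loops form a subgroup of finite index in $\pi_1(Y\sm\nu K)$. Its image has finite index in $\pi$ and so is nontrivial. This gives $\ell$.

If $\pi$ is finite, take $Y'=Y$ and an odd prime $q$ not dividing $|\pi|$. Then $H_1(Y;\F_q)=0$, so an admissible $\varphi$ exists by~\eqref{eq:exact}. Let $\ell$ be any loop that is essential in $Y$, multiplied by a power of the meridian so that $\varphi(\ell)=0$.

By residual finiteness, there is a finite regular cover $Y''\to Y$, factoring through $Y'$, to which $\ell$ does not lift as a loop. Define $\rho$ and $\mathcal R$ using these covers, and put $\Sigma'':=\Sigma''(K,\varphi)$. None of these choices depends on $n$.

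Construct $\gamma$, $\eta$, and $K_n$ from $\ell$ as in Section~\ref{sec:construction}. The lifts of $T_j$ show that $\varphi$ vanishes on every lift of $\nu\eta_j$ to $Y'$. Extending by zero over the copies of $E_J$ gives an admissible $\varphi_n$ for $K_n$. As spin manifolds,
\[
\Sigma'(K_n,\varphi_n)=\Sigma'(\eta'),\qquad \Sigma''(K_n,\varphi_n)=\Sigma''(\eta''),
\]
where $\eta'$ and $\eta''$ are the full preimages of $\eta$ with the lifted framings.

Consider $\Sigma'$. By~\eqref{eq:ell}, the preimage of each $H_j$ consists of homeomorphic copies of $H_j$. So the components of the preimage $\gamma'$ of $\gamma$ bound disjoint genus one Seifert surfaces, and the framing $+2$ lifts to the framing $+2$. The covering of $Y\sm K$ therefore extends over the surgeries. The disks of Lemma~\ref{lem:eta}(2) lift and show that $\eta'$ is a $0$-framed unlink in $\Sigma'_{+2}(\gamma')$. Theorem~\ref{thm:invisible} gives
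\begin{equation}\label{eq:down}
D(\Sigma'(\eta'))=D(\Sigma').
\end{equation}

Consider $\Sigma''$. Apply Lemma~\ref{lem:eta}(3) to $Y''$, with $L_0$ a component of the branch locus. The preimage of $B_j$ in $\Sigma''$ is a ball, which contains the connected $q$-fold cover of the solid torus $B_j\sm\nu L_0$. By Lemma~\ref{lem:lift}, a lift of $\widetilde\eta_j$ to this ball is an unknot with framing $-4$. Choose one such lift for each $j$.

By~\eqref{eq:unknot}, infection along these $n$ components of $\eta''$ produces $\Sigma''\#\, nS^3_{1/4}(J)$. By~\eqref{eq:mono}, infection along the remaining components does not increase $D$. Using~\eqref{eq:NW} and~\eqref{eq:growth}, we obtain
\begin{equation}\label{eq:up}
D(\Sigma''(\eta''))\le D(\Sigma'')-2nV_0(J)\le D(\Sigma'')-2n .
\end{equation}

Together, \eqref{eq:down} and~\eqref{eq:up} show that
\[
\min\mathcal R(K_n)\le\rho(K_n,\varphi_n)\le\rho(K,\varphi)-2n .
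\]
So infinitely many of the sets $\mathcal R(K_n)$ are distinct. Every $K_n$ is topologically concordant to $K$, and Proposition~\ref{prop:rho} finishes the proof.
\end{proof}

For the PL slice genus we use the same knots, with surgeries in place of branched covers. Recall that if $k$ bounds a PL surface of genus $g$ in $Y\times I$, then $k$ is joined to a local knot by a smooth cobordism of genus $g$. To see this, collect the cone points in one $4$-ball that meets the surface in a PL disk. Then remove this ball, together with a tube that joins it to $Y\times\{0\}$ and misses the surface.

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
Fix a spin structure on $Y$ and a loop $\ell\subset Y\sm\nu K$ that is essential in $Y$. Choose a finite regular cover $\widetilde Y\to Y$, of degree $e$, to which $\ell$ does not lift as a loop. Construct $K_n$ as in Section~\ref{sec:construction}.

Suppose that $g^{PL}_{Y\times I}(K_n)\le g$ for some $g$ and infinitely many $n$, and consider only these $n$. Then $K_n$ is joined to a local knot $R_n$ by a cobordism of genus at most $g$. Below, $O(1)$ denotes a quantity bounded independently of $n$.

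By Lemma~\ref{lem:eta}(2), Theorem~\ref{thm:invisible} applies to $\eta$ and $\gamma$ in $Y_{+1}(K)$. It gives $V_0(Y,K_n)=V_0(Y,K)$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:Rn}
V_0(R_n)\le V_0(Y,K)+C(g).
\end{equation}

The preimage $L\subset\widetilde Y$ of $K$ has at most $e$ components, and it bounds the preimage of a Seifert surface of $K$. Take balls $B_j$ as in Lemma~\ref{lem:eta}(3). Join the components of $L$ by at most $e-1$ oriented bands that miss these balls and the preimage $\widetilde\eta$ of $\eta$. The result is a null-homologous knot $k_n$ that bounds a surface of genus $O(1)$ in $\widetilde Y\times I$.

The knot $k_n(\widetilde\eta)$ is a band sum of the components of the preimage of $K_n$. Lift the cobordism from $K_n$ to $R_n$, and add bands at both ends. This gives a connected cobordism of genus $O(1)$ from $k_n(\widetilde\eta)$ to the local knot $eR_n$. By Lemma~\ref{lem:local}, \eqref{eq:sub}, and~\eqref{eq:Rn},
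\begin{equation}\label{eq:bounded}
V_0(\widetilde Y,k_n(\widetilde\eta))\le eV_0(R_n)+O(1)=O(1).
\end{equation}

On the other hand, infection along $\widetilde\eta_j\subset B_j$ ties a local knot $Q$ in $k_n$. The closure of the arc $B_j\cap L$ and the curve $\widetilde\eta_j$ form a twisted Whitehead link. This is a two-bridge link, so its components can be interchanged by an isotopy. Hence $Q$ is the untwisted satellite of $J$ with pattern $\omega$.

Changing a positive crossing in the clasp turns $Q$ into the untwisted positive Whitehead double of $J$, which has $\tau=1$~\cite{Hed}. Thus $\tau(Q)\ge1$~\cite{OSfour}.

Now apply~\eqref{eq:mono} to the remaining components of $\widetilde\eta$ in the $(+1)$-surgery on $k_n\# nQ$. The knot $k_n\# nQ$ is joined to the local knot $nQ$ by a cobordism of genus $O(1)$, so Lemma~\ref{lem:local} gives
\[
V_0(\widetilde Y,k_n(\widetilde\eta))\ \ge\ V_0(\widetilde Y,k_n\# nQ)\ \ge\ V_0(nQ)-O(1).
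\]
The right side tends to infinity by~\eqref{eq:growth}. This contradicts~\eqref{eq:bounded}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Manifolds without nonseparating spheres}
A dual sphere is nonseparating. So if $Y\ne S^3$ has no $S^1\times S^2$ summand, Theorem~\ref{thm:main} applies to every knot in $Y$.
\begin{itemize}
\item[(a)] For a lens space one may take $Y'=Y$ and $Y''=S^3$. Theorem~\ref{thm:main} replaces the pair of knots in each homotopy class from~\cite[Theorem~B]{NOPP} by an infinite family in each topological concordance class.
\item[(b)] The Poincar\'e sphere has $\widehat{HF}$ of rank one, so each knot in it has a single $\tau$-invariant, and the bound of~\cite{HR} vanishes. By Theorem~\ref{thm:PL}, it still contains topologically slice knots of arbitrarily large PL slice genus.
\end{itemize}

\subsection{Connected sums of copies of $S^1\times S^2$}
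A class with a dual sphere generates an infinite cyclic free factor of $\pi_1(Y)$. Theorem~\ref{thm:main} therefore applies to the following knots.
\begin{itemize}
\item[(a)] All knots in $S^1\times S^2$ of winding number other than $\pm1$.
\item[(b)] All knots in $\#^2(S^1\times S^2)$ representing $a^2b^3$, where $a,b$ are free generators of the fundamental group. Indeed, the quotient by $a^2b^3$ is the trefoil group, which is not cyclic. This class has algebraic intersection number one with a sphere. Its meridian is thus null-homologous in the knot exterior, and the passage to a finite cover in Proposition~\ref{prop:cover} is necessary.
\end{itemize}

\end{document}
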